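\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\widetilde{d}_P}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Differentiable Distance Queries Below $n/\eps^{d/2}$ Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in $\RE^d$, with $d$ fixed. Abdelkader and Mount showed that a smooth $(1+\eps)$-approximation of the distance to $P$ can be evaluated, with its gradient, in $O(\log\frac n\eps)$ time and $O(n/\eps^{d/2})$ space. This matches the best known space for approximate nearest-neighbor searching in logarithmic time.

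We reduce the space for both problems to $n/\eps^{d/2+1-\sqrt{d+1}}$, up to a factor polylogarithmic in $1/\eps$. Our approximation also has gradient norm at most $1+\eps$ and no local minima outside $P$, which addresses the two questions left open in their paper. The saving comes from a new bound on the number of Macbeath regions of a polytope in terms of its number of facets. For structures that cover space by simple patches with few representatives each, we show that the new exponent is optimal when $d+1$ is a perfect square, and within $1/2$ of optimal in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Many objectives in learning and motion planning involve the distance
\[
  d_P(x) ~=~ \min_{p\in P}\|x-p\|
\]
to a set $P$ of $n$ sites in $\RE^d$. A gradient method that uses such an objective needs derivatives, and it needs them quickly. The exact function is unsuitable on both counts. It has creases along the boundaries of the Voronoi cells, and the Voronoi diagram can have size $\Theta(n^{\lceil d/2\rceil})$.

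Speed alone can be obtained by approximation. A site $p$ is an \emph{$\eps$-approximate nearest neighbor} ($\eps$-ANN) of $x$ if $\|x-p\|\le(1+\eps)d_P(x)$. Har-Peled's approximate Voronoi diagram (AVD)~\cite{Har01} finds one in $O(\log\frac n\eps)$ time using roughly $n/\eps^d$ space. Space-time tradeoffs were developed in~\cite{AMM09}, and for doubling spaces in~\cite{AMVX26}. Arya, da Fonseca, and Mount~\cite{AFM17} lowered the space to $O(n/\eps^{d/2})$ by means of a hierarchy of Macbeath ellipsoids. To our knowledge, this has remained the best bound for logarithmic query time in dimensions $d\ge3$.

The distance to the reported site jumps when that site changes~\cite{AbM23}. Smooth substitutes for $d_P$ go back to the regularized distances of Stein~\cite{Ste70} and Fraenkel~\cite{Fra79}. The work closest to ours is that of Abdelkader and Mount~\cite{AbM26}, who made this idea algorithmic. They obtain a smooth $(1+\eps)$-approximation with gradient $O(1)$ and Hessian $O(1/(\eps\, d_P))$, within the time and space bounds of~\cite{AFM17}. They ask whether spurious local minima can be avoided, and whether the gradient, whose true norm is $1$, can be approximated better.

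We improve the space bound and address both questions. Throughout, $d\ge2$ is a constant, $C$ and $c$ denote positive constants depending on $d$, and $\tO$ hides a power of $\log\frac1\eps$. Set
\[
  \alpha ~=~ \frac{(\sqrt{d+1}-1)^2}{2} ~=~ \frac d2+1-\sqrt{d+1}.
\]

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in $\RE^d$, and let $0<\eps\le1/2$. There is a function $\sd\ge0$, whose square is $C^\infty$ on $\RE^d$, and a data structure of size $\tO(n/\eps^{\alpha})$ that returns $\sd(x)$ and an $\eps$-ANN of any query point $x$ in $O(\log\frac n\eps)$ time. For $x\notin P$ it also returns the gradient and Hessian of $\sd$ at $x$, and the following hold.
\begin{enumerate}
\item[$(i)$] $d_P(x)\le\sd(x)\le(1+\eps)\,d_P(x)$ and $\|\nabla\sd(x)\|\le1+\eps$.
\item[$(ii)$] The eigenvalues of $\nabla^2\sd(x)$ lie between $-C/(\eps\, d_P(x))$ and $C/d_P(x)$.
\item[$(iii)$] If $\|\nabla\sd(x)\|\le1/2$, then $\tr\nabla^2\sd(x)\le-c/(\eps\, d_P(x))$. In particular, the local minima of $\sd$ are exactly the points of $P$.
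\item[$(iv)$] For $\eps\le\gamma\le1$, the vector $\nabla\sd(x)$ is within distance $C\eps/\gamma$ of the convex hull of the vectors $(x-p)/d_P(x)$, where $p$ ranges over the $\gamma$-ANNs of $x$.
\end{enumerate}
\end{theorem}

For example, the exponent drops from $3/2$ to $1/2$ when $d=3$, and from $4$ to $2$ when $d=8$. We work in the real RAM, with square roots and exponentials for evaluating the smooth function. As in~\cite{AbM26}, we do not bound the preprocessing time.

The exponent $d/2$ arises because each of $O(n)$ cells is charged for approximating a worst-case convex body in $\RE^{d+1}$. However, the average cell has few relevant sites, so its body has few facets. Switching to exact Voronoi diagrams in cells with few sites would save at most a factor of about $1/\eps$. We save more by the following estimate. (Macbeath regions are defined in Section~\ref{sec:prelim}.)

\begin{theorem}\label{thm:packing}
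Let $K\subset\RE^{d+1}$ be a polytope of diameter at most $1$ with $t$ facets. Let $0<\delta\le1/2$, and let $\lambda\in(0,1)$ be a constant. If the points of $Z\subset K$ are at distance at least $\delta$ from $\partial K$ and the Macbeath regions $M_K^\lambda(z)$, $z\in Z$, are pairwise disjoint, then $|Z|\le t\,\delta^{-\alpha}(\log\frac2\delta)^{O(1)}$.
\end{theorem}

Earlier bounds of this kind~\cite{AFM17,AAFM19} depend on $\delta$ and on the volumes of the regions, but not on $t$. The case $d=3$ is reminiscent of Erickson's bounds for Delaunay triangulations of bounded spread~\cite{Eri05}.

The unusual exponent is not an artifact of the proof. Fix a family $\mathcal F$ of subsets of $\RE^d$ of VC dimension at most $v$. A \emph{patch cover} for $P$ is a cover of $\RE^d$ by members of $\mathcal F$, called \emph{patches}. Each patch has at most $v$ representative sites, and each of its points must have an $\eps$-ANN among them. An AVD with $O(1)$ representatives per cell, the structure of~\cite{AbM26}, and our own structure all give patch covers with $v=O(1)$.

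\begin{theorem}\label{thm:lower}
For every such $\mathcal F$, every sufficiently small $\eps$, and every $n\ge\eps^{-\sqrt{d+1}/2}$, there is a set of $n$ sites for which every patch cover has at least $n\,\eps^{-\lfloor2\alpha\rfloor/2}/(v\log\frac1\eps)^{O(1)}$ patches.
\end{theorem}

When $d+1$ is a perfect square, $2\alpha$ is an integer, and the two bounds agree up to logarithmic factors. In other dimensions the exponent in Theorems~\ref{thm:main} and~\ref{thm:packing} can be lowered slightly, which absorbs the logarithms (Appendix~\ref{app:nonsquare}), but we do not determine its exact value.

Our data structure retains the ellipsoid hierarchy of~\cite{AFM17,AbM18} and the partition-of-unity approach of~\cite{AbM23,AbM26}. What changes is the object being blended. Instead of distances to representatives, we blend Taylor polynomials of a strictly convex function derived from a self-concordant barrier. Convexity then survives the blending, and it yields the bounds on the gradient.

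Section~\ref{sec:prelim} collects the facts we need about barriers, and Section~\ref{sec:count} proves Theorem~\ref{thm:packing}. Section~\ref{sec:local} treats one cell that is well separated from the sites, and Section~\ref{sec:general} assembles the cells. The lower bound is in Section~\ref{sec:lower}. Some calculations are deferred to the appendix.

\section{Macbeath Regions and Barriers}\label{sec:prelim}

Let $D=d+1$. For a convex body $G\subset\RE^D$ and an interior point $z$, let $\|\cdot\|_{G,z}$ be the norm with unit ball $(G-z)\cap(z-G)$. The \emph{Macbeath region} $M^\lambda_G(z)$ is the ball of radius $\lambda$ about $z$ in this norm. If $s$ is a nonconstant affine function that is nonnegative on $G$, then
\begin{equation}\label{eq:slack}
  \|h\|_{G,z} ~\ge~ |\ip{\nabla s}{h}|/s(z).
\end{equation}
For a polytope, $\|h\|_{G,z}$ is the maximum of the right side over the facets. Here $s$ is the signed distance from the hyperplane of the facet, which we call its \emph{slack}.

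For a convex $C^3$ function $\phi$, write $|h|_z=(\nabla^2\phi(z)[h,h])^{1/2}$. Call $\phi$ \emph{self-concordant} on a bounded open convex set if it tends to infinity at the boundary and $|\nabla^3\phi(z)[h,h,h]|\le2|h|_z^3$ for all $z$ and $h$.

\begin{lemma}[Nesterov and Nemirovskii {\cite[Theorems 2.1.1 and 2.5.1, Proposition 2.3.2]{NeN94}}]\label{lem:barrier}
\leavevmode
\begin{enumerate}
\item[$(a)$] If $\phi$ is self-concordant and $r=|z'-z|_z<1$, then $z'$ lies in its domain and $(1-r)|h|_z\le|h|_{z'}\le|h|_z/(1-r)$.
\item[$(b)$] There is a constant $\nu\ge1$, depending only on $D$, with the following property. Every convex body $G\subset\RE^D$ has a self-concordant function $\phi$ on its interior such that, for all interior $z$, all $h$, and all $z'\in G$,
\[
  \|h\|_{G,z}\le|h|_z\le(1+3\nu)\|h\|_{G,z},\qquad
  |\ip{\nabla\phi(z)}{h}|\le\sqrt\nu\,|h|_z,\qquad
  \ip{\nabla\phi(z)}{z'-z}\le\nu.
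\]
\end{enumerate}
\end{lemma}

We call the function in (b) a \emph{barrier} for $G$. We write $A\preceq A'$ if $A'-A$ is positive semidefinite.

\section{Counting Macbeath Regions by Facets}\label{sec:count}

In this section we prove Theorem~\ref{thm:packing}. Each Macbeath region is essentially determined by $D$ facets. We identify a random region in a constant number of rounds, each of which reveals some information about these facets. The information is paid for out of the entropy of the facets, which is at most $\ln t$ apiece. Whatever remains unrevealed is bounded by a volume argument.

\subsection{Frames and Types.}

For $z\in Z$, choose $D$ facets with slacks $s_1,\dots,s_D$ and unit normals $u_j=\nabla s_j$ so as to maximize $|\det(u_1/s_1(z),\dots,u_D/s_D(z))|$. We call $(u_1,\dots,u_D)$ the \emph{frame} of $z$. By Cramer's rule, the vector $\nabla s/s(z)$ of any facet is a combination of the $u_j/s_j(z)$ with coefficients in $[-1,1]$. Therefore
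\begin{equation}\label{eq:frame}
  \|h\|_{K,z} ~\le~ \sum_j|\ip{u_j}{h}|/s_j(z).
\end{equation}
The left side is at least $\|h\|$, and $\delta\le s_j(z)\le1$. So all singular values of the frame are at least $\delta/\sqrt D$.

For $S\subseteq[D]$, let $\vol(u_S)$ be the $|S|$-dimensional volume of the parallelepiped spanned by the $u_j$ with $j\in S$, and let $\vol(u_\emptyset)=1$. It lies between $(\delta/\sqrt D)^D$ and $1$. The \emph{type} of $z$ consists of the numbers
\[
  \omega(S)=\lfloor\ln\vol(u_S)\rfloor\quad(S\subseteq[D]),\qquad
  \sigma_j=\max\{2^i\delta: 2^i\delta\le s_j(z),\ i\in\mathbb Z\}\quad(j\in[D]).
\]
There are $(\log\frac2\delta)^{O(1)}$ types. From now on we assume that all points of $Z$ have the same type. With $N=\ln|Z|$ and $L=\frac12\ln\frac1\delta$, it suffices to show that
\begin{equation}\label{eq:goal}
  N ~\le~ \ln t+2\alpha L+O(1).
\end{equation}

By~\eqref{eq:frame}, the parallelepiped $\Pi_z=\{z+h:|\ip{u_j}{h}|\le\lambda\sigma_j/D\text{ for all }j\}$ lies in $M_K^\lambda(z)$. These parallelepipeds are therefore disjoint. Each has volume $\Theta(e^{-\omega([D])}\prod_j\sigma_j)$.

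For $\xi\in\RE^D$ write $\xi(S)=\sum_{j\in S}\xi_j$, and define the convex functions
\[
  \Phi(\xi)=\max_{S\subseteq[D]}\big(\xi(S)+\omega(S)\big),\qquad
  \Delta(\xi)=\Phi(\xi)-\xi([D])-\omega([D])\ge0.
\]
Note that $\Phi(0)=0$, $\Phi(\xi)\ge\max_j\xi_j$, and $\Delta(0)=-\omega([D])$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
  \det\Big(I+\sum_je^{2\xi_j}u_ju_j^{\intercal}\Big)
  ~=~\sum_Se^{2\xi(S)}\vol(u_S)^2~=~\Theta\big(e^{2\Phi(\xi)}\big).
\end{equation}

\subsection{Two Volume Bounds.}

The first bound below is a version of the primal--dual packing arguments of~\cite{Dud74,AAFM19}. The second lets us magnify each frame vector by its own factor.

\begin{lemma}\label{lem:volume}
\leavevmode
\begin{enumerate}
\item[$(a)$] $N\le\Delta(0)-2\Delta(L\one)+O(1)$, where $\one=(1,\dots,1)$.
\item[$(b)$] Let $\xi\in\RE^D$, and let $E$ be an ellipsoid centered at the origin. The number of $z\in Z$ whose frames satisfy $e^{\xi_j}u_j\in E$ for all $j$ is $O(\vol(E)\,e^{-\xi([D])-\omega([D])})$.
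\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (b). Let $E^\circ$ be the polar of $E$, let $\phi_j$ be a barrier for the Minkowski sum $K_j=K+\sigma_je^{\xi_j}E^\circ$, and put $\psi=\sum_j\sigma_je^{\xi_j}\phi_j$. If $y\in K$ and $h\in\sigma_je^{\xi_j}E^\circ$, then $\|h\|_{K_j,y}\le1$, and so $|\ip{\nabla\phi_j(y)}{h}|=O(1)$ by Lemma~\ref{lem:barrier}. Hence $\nabla\psi(K)\subseteq CE$.

Let $z$ be one of the points being counted. Since $e^{\xi_j}u_j\in E$, the function $s_j+\sigma_j$ is nonnegative on $K_j$. On $\Pi_z$ it is at most $4\sigma_j$. By~\eqref{eq:slack} and Lemma~\ref{lem:barrier},
\[
  \nabla^2\psi~\succeq~\frac1{16}\sum_j\frac{e^{\xi_j}}{\sigma_j}\,u_ju_j^{\intercal}\qquad\text{on }\Pi_z.
\]
Thus $\int_{\Pi_z}\det\nabla^2\psi=\Omega(e^{\xi([D])+\omega([D])})$. The gradient of a strictly convex function is injective, so these integrals sum to at most $\vol(CE)$. This proves (b).

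For (a), take $\xi=0$, let $E$ be the unit ball, and add $\frac12\|y\|^2$ to $\psi$. The set $\nabla\psi(K)$ still has volume $O(1)$. By Cauchy--Binet and $\sigma_j\ge\delta=e^{-2L}$, each $\Pi_z$ now contributes at least a constant times
\[
  e^{-\omega([D])}\prod_j\sigma_j\cdot\det\Big(I+\sum_j\frac{u_ju_j^{\intercal}}{\sigma_j}\Big)
  ~\ge~e^{-\omega([D])}\sum_Se^{2\omega(S)}\delta^{D-|S|}
  ~\ge~e^{2\Delta(L\one)-\Delta(0)}.\qedhere
\]
\end{proof}

\subsection{Labels and Their Entropy.}

From now on $z$ is a uniformly random point of $Z$. The frame vectors $u_j$ become random variables, each taking at most $t$ values. We write $H$ for entropy and $\mathrm I$ for mutual information, both with natural logarithms. Call $S$ \emph{tight} at $\xi$ if it attains the maximum that defines $\Phi(\xi)$, and put $S^+=\{j\in S:\xi_j>0\}$.

\begin{lemma}\label{lem:label}
For every $\xi\ge0$ there is a function $Y$ of $z$, called its \emph{label}, such that:
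\begin{enumerate}
\item[$(a)$] $H(z\mid Y)\le\Delta(\xi)+O(1)$.
\item[$(b)$] For every $S$ tight at $\xi$ and every function $J$ of $z$,
\[
  H(Y\mid J)~\le~\sum_{j\in S^+}\mathrm I(u_j;Y\mid J)+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_j=e^{\xi_j}u_j$ and $A_z=I+\sum_jv_jv_j^{\intercal}$. Say that $A$ and $A'$ are \emph{$r$-close} if $A/r\preceq A'\preceq rA$. Let $\mathcal A$ be a maximal set of the matrices $A_z$ in which no two are $2$-close. For any positive definite $A'$ and constant $r$, only $O(1)$ members of $\mathcal A$ are $r$-close to $A'$. Indeed, after the congruence that takes $A'$ to $I$, they lie in a bounded set and are at mutual distance $\Omega(1)$.

Assign to each $z$ a matrix $A\in\mathcal A$ that is $2$-close to $A_z$. The vectors $A^{-1/2}v_j$ have length at most $\sqrt2$. The label of $z$ consists of $A$ together with the cells containing these $D$ vectors in a grid of side $\theta$, where $\theta$ is a small constant. Each $A$ occurs in $O(1)$ labels.

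For points with a given label, all the $v_j$ lie in the ellipsoid $\{v:\|A^{-1/2}v\|\le\sqrt2\}$. Its volume is $O(e^{\Phi(\xi)})$ by~\eqref{eq:CB}. Lemma~\ref{lem:volume}(b) shows that there are $O(e^{\Delta(\xi)})$ such points, which gives (a).

For (b), consider $A_{z,S}=I+\sum_{j\in S^+}v_jv_j^{\intercal}\preceq A_z$. Removing unit vectors from a parallelepiped does not decrease its volume, and $\xi(S^+)=\xi(S)$. Hence
\[
  \det A_{z,S}~\ge~e^{2\xi(S)}\vol(u_S)^2~\ge~e^{2\Phi(\xi)}~=~\Omega(\det A_z).
\]
It follows that $A_{z,S}$ is $O(1)$-close to $A_z$, and therefore to $A$.

For each $j\in S^+$, let $w_j$ be the $j$th frame vector of some point with the same label as $z$. Different indices may use different points. The matrix $A'=I+\sum_{j\in S^+}e^{2\xi_j}w_jw_j^{\intercal}$ satisfies $\|A^{-1/2}(A'-A_{z,S})A^{-1/2}\|=O(\theta)$. For small $\theta$ it too is $O(1)$-close to $A$. Consequently, the tuple $w=(w_j)_{j\in S^+}$ determines the label up to $O(1)$ choices.

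Now condition on a value of $J$. Given $Y$, draw the $w_j$ independently, each from the conditional distribution of $u_j$. Then $H(Y\mid w)=O(1)$, and
\[
  \mathrm I(Y;w)~=~H(w)-\sum_{j\in S^+}H(w_j\mid Y)~\le~\sum_{j\in S^+}\mathrm I(u_j;Y).
\]
Adding these two bounds and averaging over $J$ gives (b).
\end{proof}

\subsection{Putting It Together.}\label{sec:together}

We choose the labels so that every frame vector is charged at the same rate, in the spirit of Shearer's lemma~\cite{CGFS86}. The choice is made by a parametric linear program, analogous to the principal partition of a matroid~\cite{Fuj09}. For $0\le\mu\le d$, let
\[
  W(\mu)~=~\min_{\xi\ge0}\big(\Delta(\xi)+\mu\,\Phi(\xi)\big).
\]
This is the minimum of $(1+\mu)y-\xi([D])-\omega([D])$ over the polyhedron $\{(\xi,y):\xi\ge0,\ y\ge\Phi(\xi)\}$, which has $O(1)$ vertices. So there are $m=O(1)$, numbers $d=\mu_1>\dots>\mu_{m+1}=0$, and vectors $\xi^1,\dots,\xi^m$ such that $\xi^i$ is optimal throughout $[\mu_{i+1},\mu_i]$. In the interior of that interval, $\Delta(\xi^i)=W(\mu)-\mu W'(\mu)$.

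The function $s\mapsto\Phi(s\one)$ is convex and piecewise linear for $s\ge0$. Its slope $k(s)$ is a nondecreasing integer in $[1,D]$, and it eventually equals $D$. Thus
\begin{equation}\label{eq:iso}
  \Phi(r\one)=\int_0^rk(s)\,ds,\qquad\Delta(r\one)=\int_r^\infty(D-k(s))\,ds.
\end{equation}
Taking $r$ to be the point from which $D-k(s)\le\mu k(s)$ gives the first of the inequalities
\begin{equation}\label{eq:W}
  0\le W(\mu)\le\int_0^\infty\min\{D-k(s),\,\mu k(s)\}\,ds,\qquad W(d)\ge\Delta(0).
\end{equation}
The second holds because $D\,\Phi(\xi)\ge\xi([D])$. In particular, $W(0)=0$.

Let $Y_i$ be the label for $\xi^i$. Put $R_i=H(z\mid Y_1,\dots,Y_i)$, so that $R_0=N$, and let $R(\mu)=R_i$ for $\mu_{i+1}<\mu<\mu_i$. By Lemma~\ref{lem:label}(a),
\begin{equation}\label{eq:R}
  R(\mu)~\le~\min\{N,\ W(\mu)-\mu W'(\mu)+O(1)\},\qquad R_m~\le~W(0)+O(1)~=~O(1).
\end{equation}

\begin{lemma}\label{lem:chain}
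$DN\le D\ln t+\int_0^dR(\mu)\,d\mu+O(1)$.
\end{lemma}

\begin{proof}
Since $\xi^i$ is optimal for $\mu_i$, the function $\Phi$ has a subgradient $g$ at $\xi^i$ with $(1+\mu_i)g_j=1$ whenever $\xi^i_j>0$. This $g$ is a convex combination of indicator vectors of tight sets. Average Lemma~\ref{lem:label}(b) over that combination, with $J=Y_{<i}=(Y_1,\dots,Y_{i-1})$. Since $H(Y_i\mid Y_{<i})=R_{i-1}-R_i$, we obtain
\[
  (1+\mu_i)(R_{i-1}-R_i)~\le~\sum_{j=1}^D\mathrm I(u_j;Y_i\mid Y_{<i})+O(1).
\]
Sum over $i$. By the chain rule, the right sides add up to at most $\sum_jH(u_j)+O(1)\le D\ln t+O(1)$. By summation by parts, the left sides add up to $DN-\int_0^dR(\mu)\,d\mu-R_m$.
\end{proof}

It remains to estimate the integral. Fix $a\in[1/d,d]$. For $\mu\le a$, use the second term of the minimum in~\eqref{eq:R}. For $\mu>a$, average the first and second terms with weights $1-a^2/\mu^2$ and $a^2/\mu^2$. We have
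\[
  \int_0^a(W-\mu W')=2\int_0^aW-aW(a),\qquad
  \int_a^d\frac{a^2}{\mu^2}(W-\mu W')=aW(a)-\frac{a^2}dW(d),
\]
and therefore
\[
  \int_0^dR~\le~\frac{(d-a)^2}{d}\,N+2\int_0^aW-\frac{a^2}{d}\,W(d)+O(1).
\]
By Lemma~\ref{lem:volume}(a) and~\eqref{eq:iso}, $N\le\int_0^L(D-k)-\int_L^\infty(D-k)+O(1)$. Substituting this and~\eqref{eq:W} yields
\begin{equation}\label{eq:final}
  \int_0^dR~\le~\int_0^Lb_{k(s)}(a)\,ds+\int_L^\infty b'_{k(s)}(a)\,ds+O(1),
\end{equation}
where
\begin{align*}
  b_k(a)&=(d-2a)(D-k)+2\int_0^a\min\{D-k,\mu k\}\,d\mu,\\
  b'_k(a)&=-\Big(d-2a+\frac{2a^2}d\Big)(D-k)+2\int_0^a\min\{D-k,\mu k\}\,d\mu.
\end{align*}

Now take $a=\sqrt D-1$, which is at least $1/d$ because $d\ge2$. Then $d=a^2+2a$ and $a^2=2\alpha$. Bounding the minimum by $\mu k$ gives
\[
  b_k(a)~\le~a^2(D-k)+a^2k~=~Da^2.
\]
The minimum is also at most $(D-k)\min\{1,\mu d\}$, so
\begin{equation}\label{eq:flat}
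  b'_k(a)~\le~(D-k)\Big(2a-\frac1d-a^2-\frac{2a^2}d\Big)~=~-(D-k)\,\frac{(a^2-1)^2}{d}~\le~0.
\end{equation}
Hence $\int_0^dR\le2\alpha DL+O(1)$. Lemma~\ref{lem:chain} now gives~\eqref{eq:goal}, and Theorem~\ref{thm:packing} is proved.

\section{The Well-Separated Case: Convex Blending}\label{sec:local}

The function $\|x\|^2-d_P(x)^2$ is a maximum of affine functions, one per site. This section shows how to smooth such a maximum over the cube $Q=[-\frac12,\frac12]^d$ and its dilates. We assume that $\eps$ is below a suitable constant. Put $\Lambda=\ln\frac1\eps$, and let $\delta=\Theta(\eps/\Lambda^2)$ be a power of two. Let $\rho$ be a smooth, radially nonincreasing probability density supported in the ball of radius $\eps$, obtained by scaling a fixed density. Its derivatives satisfy $\int\|\nabla^j\rho\|=O(\eps^{-j})$ for $j\le2$.

\begin{theorem}\label{thm:local}
Let $f$ be the maximum of $t$ affine functions with coefficients $O(1)$. There is a convex $C^\infty$ function $\tilde f$ on $5Q$ such that
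\[
  \|\nabla^j(\tilde f-f*\rho)\|~=~O(\eps^{1-j}/\Lambda),\qquad j=0,1,2.
\]
A data structure of size $\tO(t/\eps^\alpha)$ evaluates $\tilde f$, $\nabla\tilde f$, and $\nabla^2\tilde f$ at any $x\in5Q$ in $O(\Lambda)$ time. It also returns one of the $t$ functions whose value at $x$ is at least $f(x)-O(\delta)$.
\end{theorem}

\subsection{Barrier-Based Norms.}

Let $K=\{(x,y):x\in9Q,\ f(x)\le y\le1+\max_{9Q}f\}$. This polytope has $O(t)$ facets and diameter $O(1)$. Let $\phi$ be a barrier for $K$, normalized to vanish at $(0,f(0)+\frac12)$. For $\tau>0$, define
\[
  g_\tau(x)~=~\min_y\big(y/\tau+\phi(x,y)\big).
\]
Let $z_\tau(x)=(x,y_\tau(x))$ be the minimizer, and let $\|h\|_{x,\tau}=(\nabla^2g_\tau(x)[h,h])^{1/2}$. The next lemma is proved in Appendix~\ref{app:norms}.

\begin{lemma}\label{lem:norms}
The function $g_\tau$ is self-concordant on the interior of $9Q$, and $\|h\|_{x,\tau}=\min_v|(h,v)|_{z_\tau(x)}$. There is a constant $\tau_0$, a power of two, such that the following hold for $x,x'\in7Q$ and $\tau,\tau'\le\tau_0$.
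\begin{enumerate}
\item[$(a)$] Both $y_\tau(x)-f(x)$ and the distance from $z_\tau(x)$ to $\partial K$ are $\Theta(\tau)$.
\item[$(b)$] $|\tau g_\tau(x)-f(x)|=O(\tau\log\frac1\tau)$ and $c\|h\|\le\|h\|_{x,\tau}\le C\|h\|/\tau$.
\item[$(c)$] If $\tau/2\le\tau'\le2\tau$, then $\|h\|_{x',\tau'}\le C(1+\|x-x'\|/\tau)\,\|h\|_{x,\tau}$.
\end{enumerate}
\end{lemma}

\subsection{The Ellipsoid Hierarchy.}

Let $E_\tau(x,r)=\{x+h:\|h\|_{x,\tau}\le r\}$. Fix a constant $r_0\le1/100$ so small that $E_\tau(x,4r_0)\subseteq6Q$ for all $x\in5Q$ and $\tau\le\tau_0$. Let $\kappa=C\eps/\delta=\Theta(\Lambda^2)$ for a large constant $C$, and let $\eta=\Theta(\kappa^{-6})$ be such that $r_0/\eta$ is a power of two. The hierarchy has one level for each of the $O(\Lambda)$ pairs
\[
  (\tau,r)~=~(\tau_0,r_0),\ (\tau_0/2,r_0),\ \dots,\ (\delta,r_0),\ (\delta,r_0/2),\ \dots,\ (\delta,\eta).
\]
The nodes of level $(\tau,r)$ form a maximal set of points $x\in5Q$ whose ellipsoids $E_\tau(x,r)$ are disjoint. The \emph{cell} of node $x$ is $E_\tau(x,3r)$. Its \emph{children} are the nodes of the next level whose cells meet its own.

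If $E_\tau(x,r)$ meets $E_\tau(x',r)$, then Lemma~\ref{lem:barrier}(a), applied to $g_\tau$, gives $\|x'-x\|_{x,\tau}\le r+r/(1-r)^2\le3r$. So by maximality the cells of each level cover $5Q$.

Suppose that the ellipsoids of radius $4r$ about two nodes meet, where the nodes are on the same or adjacent levels and $r$ is the radius parameter of the respective level. By Lemmas~\ref{lem:barrier}(a) and~\ref{lem:norms}(c), their norms agree up to a constant factor. Comparing volumes of the disjoint ellipsoids shows that each node has $O(1)$ such neighbors, and in particular $O(1)$ children. The top level has $O(1)$ nodes by Lemma~\ref{lem:norms}(b). Hence a descent finds a leaf whose cell contains a given $x\in5Q$ in $O(\Lambda)$ time.

For $\lambda=r_0/(1+3\nu)$, the region $M_K^\lambda(z_\tau(x))$ projects into $E_\tau(x,r_0)$. So these regions are disjoint for the nodes of level $(\tau,r_0)$. By Lemma~\ref{lem:norms}(a) and Theorem~\ref{thm:packing}, applied after scaling $K$ by a constant, such a level has $\tO(t/\eps^\alpha)$ nodes. There are $O(\log\Lambda)$ further levels. Every node on them is a child of some node, so each is larger than the previous one by at most a constant factor. The total size is $\tO(t/\eps^\alpha)$.

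\subsection{Blending Taylor Polynomials.}

Write $\|h\|_x$ for $\|h\|_{x,\delta}$. The function we wish to reproduce is $g=(\delta g_\delta)*\rho$, on $6Q$. Since $|\delta g_\delta-f|=O(\eps/\Lambda)$ on $7Q$, differentiating the kernel gives
\begin{equation}\label{eq:g}
  \|\nabla^j(g-f*\rho)\|=O(\eps^{1-j}/\Lambda),\qquad j=0,1,2.
\end{equation}
By Lemma~\ref{lem:norms}(c), the norms at two points within distance $\eps$ differ by a factor of at most $\kappa$. Averaging over the kernel, we get
\begin{equation}\label{eq:margin}
  \nabla^2g(x)[h,h]\ge\delta\kappa^{-2}\|h\|_x^2,\qquad
  |\nabla^3g(x)[h,h,h]|\le2\delta\kappa^3\|h\|_x^3.
\end{equation}

Let $\beta(s)=\exp(1/(s^2-1))$ for $|s|<1$, and $\beta(s)=0$ otherwise. Each leaf $q$ stores the second-order Taylor polynomial $T_q$ of $g$ at $q$. It also stores the $O(1)$ leaves $q'$ for which $E_\delta(q',4\eta)$ meets its cell. Define
\[
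  \psi_q(x)=\beta\Big(\frac{\|x-q\|_q^2}{16\eta^2}\Big),\qquad
  \chi_q=\frac{\psi_q}{\sum_{q'}\psi_{q'}},\qquad
  \tilde f=\sum_q\chi_qT_q.
\]
On $5Q$ the denominator is at least $\beta(9/16)$, because the cells cover. So $\tilde f$ is $C^\infty$, and it can be evaluated with its derivatives in $O(1)$ time after the descent.

Fix $x\in5Q$, and measure derivatives in the norm $\|\cdot\|_x$. For the $O(1)$ leaves with $x\in E_\delta(q,4\eta)$, this norm is comparable to the norm at every point of that ellipsoid. For $j\le2$ we therefore have $\nabla^j\chi_q=O(\eta^{-j})$. Taylor's theorem and~\eqref{eq:margin} give $\nabla^j(T_q-g)=O(\delta\kappa^3\eta^{3-j})$. Since $\tilde f-g=\sum_q\chi_q(T_q-g)$, the product rule yields
\[
  \nabla^j(\tilde f-g)~=~O(\delta\kappa^3\eta)~=~O(\delta\kappa^{-3}),\qquad j=0,1,2.
\]
For small $\eps$ this is below the margin $\delta\kappa^{-2}$ in~\eqref{eq:margin}, so $\tilde f$ is convex. In the Euclidean norm the error is $O(\delta^{1-j}\kappa^{-3})=O(\eps^{1-j}\kappa^{-2})$, by Lemma~\ref{lem:norms}(b). Together with~\eqref{eq:g}, this gives the estimate in Theorem~\ref{thm:local}.

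Finally, each leaf $q$ stores an affine piece $\ell$ of $f$ with $\ell(q)=f(q)$. Let $x$ lie in the cell of $q$, and let $z=z_\delta(q)$. By Lemmas~\ref{lem:norms} and~\ref{lem:barrier}, the vector $x-q$ lifts to some $\hat h$ with $z\pm\hat h\in K$. The affine function $s(x,y)=y-\ell(x)$ is nonnegative on $K$, so
\[
  f(x)-\ell(x)~\le~s(z+\hat h)~\le~2s(z)~=~O(\delta).
\]
This completes the proof of Theorem~\ref{thm:local}.

\section{The General Case}\label{sec:general}

We now prove Theorem~\ref{thm:main}. We keep the notation $\Lambda$, $\delta$, $\rho$, $\beta$ of Section~\ref{sec:local}. It suffices to treat small $\eps$ and to obtain $1+O(\eps)$ in place of $1+\eps$, since $\eps$ can be divided by a constant at the end.

\subsection{Cubes and Their Sites.}

We use a Whitney cover, as in~\cite{Ste70}. Let $c_0=10\sqrt d$. Let $\WW$ be the set of all closed dyadic cubes $w$ whose side $r_w$ and center $o_w$ satisfy $c_0r_w\le d_P(o_w)\le4c_0r_w$. Every $x\notin P$ lies in such a cube: take a dyadic cube containing $x$ whose side $r$ has $\frac32c_0r\le d_P(x)<3c_0r$. On the concentric dilate $9w$ we have
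\begin{equation}\label{eq:whitney}
  c_0r_w/2~\le~d_P~\le~5c_0r_w.
\end{equation}
Hence $3w$ meets only $O(1)$ of the cubes $3w'$, and their sides are within a factor of $10$ of its own.

For $r$ a power of two, define nested nets $P_r\subseteq P$ as follows. Put $P_r=P$ when $r$ is at most the smallest distance between sites. Otherwise, let $P_r$ be a maximal subset of $P_{r/2}$ with mutual distances at least $r$. Every site is within distance $2r$ of $P_r$. Put
\[
  P(w)~=~\{p\in P_{\delta r_w}:\|p-o_w\|\le10c_0r_w\}.
\]
By~\eqref{eq:whitney}, a nearest site to any point of $9w$ is within distance $2\delta r_w$ of $P(w)$. Therefore
\begin{equation}\label{eq:net}
  0~\le~d_{P(w)}^2-d_P^2~=~O(\delta r_w^2)\qquad\text{on }9w.
\end{equation}
Call $w$ \emph{trivial} if $P(w)$ is a single site. The next lemma is a net-based version of the bounds on the total number of representatives in~\cite{AMM09}.

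\begin{lemma}\label{lem:sites}
The sum of $|P(w)|$ over all nontrivial $w\in\WW$ is $O(n\Lambda)$.
\end{lemma}

\begin{proof}
Fix a side $r$, and let $c_1>40c_0$ be a constant power of two. A site belongs to $O(1)$ sets $P(w)$ with $r_w=r$. If one of these is nontrivial, the site has a neighbor in $P_{\delta r}$ within distance $20c_0r$. For a site of $P_{c_1r}$, this neighbor is not in $P_{c_1r}$, and distinct sites of $P_{c_1r}$ have distinct neighbors. So the cubes of side $r$ contribute $O(|P_{\delta r}\setminus P_{c_1r}|)$. Each site lies in this difference for $O(\log\frac1\delta)$ values of $r$.
\end{proof}

Let $F(x)=\|x\|^2-d_P(x)^2=\max_{p\in P}(2\ip px-\|p\|^2)$. For nontrivial $w$, change coordinates so that $w$ becomes $Q$, apply Theorem~\ref{thm:local} to $\|x\|^2-d_{P(w)}(x)^2$, and define $u_w=\|x\|^2-\tilde f$. Then change back, multiplying values by $r_w^2$. For trivial $w$ with site $p$, let $u_w(x)=\|x-p\|^2$.

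In both cases, $f_w=\|x\|^2-u_w$ is convex on $5w$. Let $\rho_w$ be $\rho$ rescaled to radius $\eps r_w$. Convolution with $\rho_w$ preserves affine functions. So Theorem~\ref{thm:local} and~\eqref{eq:net} give, on $5w$,
\begin{equation}\label{eq:fw}
  \|\nabla^j(f_w-F*\rho_w)\|~=~O(r_w^{2-j}\eps^{1-j}/\Lambda),\qquad j=0,1,2.
\end{equation}

Let $\psi_w(x)=\prod_i\beta((x-o_w)_i/r_w)$. It is supported in $2w$ and is $\Omega(1)$ on $w$. Off $P$, define
\[
  \chi_w=\frac{\psi_w}{\sum_{w'}\psi_{w'}},\qquad U=\sum_{w\in\WW}\chi_wu_w,
\]
and let $U=0$ on $P$. Finally, set $\sd=(1+C\eps)\sqrt U$ for a large constant $C$. Sufficiently close to a site $p$, every cube has $P(w)=\{p\}$, so $U=\|x-p\|^2$ there. Thus $U$ is $C^\infty$ on all of $\RE^d$.

\subsection{Answering Queries.}

The family $\WW$ is infinite, but little of it needs to be stored. Suppose that $w$ and $w'$ are trivial, that $r_w\le r_{w'}$, and that $x\in3w\cap3w'$. The site of $w'$ lies in $P_{\delta r_{w'}}\subseteq P_{\delta r_w}$. It is within distance $20\delta r_w$ of a nearest site to $x$, so it belongs to $P(w)$. Hence $w$ and $w'$ have the same site.

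For each nontrivial $w$, the cube $3w$ is a union of $3^d$ dyadic cubes. Store all these dyadic cubes in a compressed quadtree~\cite[Chapter 2]{Har11}, with root of the form $[-2^i,2^i]^d$. This divides space into $O(n\Lambda)$ cells and supports point location in $O(\log(n\Lambda))$ time. Each cell is a cube, the difference of two nested dyadic cubes, or the exterior of the root. There are two kinds of cell.

\begin{itemize}
\item The cell lies in $3w$ for some nontrivial $w$. It stores the $O(1)$ cubes $w'$ for which $3w'$ meets $3w$, each with its site or a pointer to its hierarchy. From these we evaluate $U$ and its derivatives in $O(\Lambda)$ time. By~\eqref{eq:net}, the affine piece returned by the hierarchy of $w$ belongs to an $O(\delta)$-ANN.

\item The cell misses the interior of $3w$ for every nontrivial $w$. For a point $x\notin P$ of the cell, all cubes $3w'$ with $x$ in their interior share one site, which is locally constant as a function of $x$. Since $d\ge2$, the cell remains connected when $P$ is removed. So a single site $p$ serves the whole cell, and we store it. Throughout the cell, $U=\|x-p\|^2$ and $p$ is an $O(\delta)$-ANN.
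\end{itemize}

The query time is $O(\log\frac n\eps)$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:sites}, the space is $\tO(n/\eps^\alpha)$. The leaf ellipsoids of the hierarchies and the cells of the second kind together form a patch cover of this size.

\subsection{Bounding the Gradient and Hessian.}

The absence of spurious minima rests on the following inequality, proved in Appendix~\ref{app:mollifier}. It says that smoothing can move a gradient only where it creates curvature.

\begin{lemma}\label{lem:mollifier}
Let $G:\RE^d\to\RE$ be convex, and let $g$ be a subgradient of $G$ at $x$. Let $\varrho$ be a smooth, radially nonincreasing probability density supported in the ball of radius $r$. Then $\|\nabla(G*\varrho)(x)-g\|\le r\,\tr\nabla^2(G*\varrho)(x)$.
\end{lemma}

Fix $x\notin P$, and scale so that $d_P(x)=1$. Consider the $O(1)$ cubes $w$ with $x\in3w$. They satisfy $c\le r_w\le1/2$, and $5w$ contains the ball of radius $r_w$ about $x$. The function $d_P^2$ is $O(1)$-Lipschitz on $9w$. So~\eqref{eq:fw} and the convexity of $f_w$ give, on $5w$,
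\begin{equation}\label{eq:uw}
  |u_w-d_P^2|=O(\eps),\qquad -\frac C\eps\,I\preceq\nabla^2u_w\preceq2I.
\end{equation}
Take a step $h$ of length $r_w$ in the direction of $-\nabla u_w(x)$. Since $d_P(x+h)\ge1-r_w$,
\[
  (1-r_w)^2-O(\eps)~\le~u_w(x+h)~\le~1+O(\eps)-r_w\|\nabla u_w(x)\|+r_w^2.
\]
Hence $\|\nabla u_w(x)\|\le2+O(\eps)$. The first two derivatives of $\chi_w$ are $O(1)$, and $\sum_w\nabla\chi_w=0$. Therefore, at $x$,
\begin{equation}\label{eq:U}
  U=1+O(\eps),\qquad
  \nabla U=\sum_w\chi_w\nabla u_w+O(\eps),\qquad
  \nabla^2U=\sum_w\chi_w\nabla^2u_w+O(1).
\end{equation}
It follows that
\begin{equation}\label{eq:sqrt}
  \nabla\sd=\big(\tfrac12+O(\eps)\big)\nabla U,\qquad
  \nabla^2\sd=\big(\tfrac12+O(\eps)\big)\nabla^2U+O(1).
\end{equation}
Properties (i) and (ii) follow from~\eqref{eq:uw}--\eqref{eq:sqrt} and the bound on $\|\nabla u_w(x)\|$.

For (iii), let $p$ be a nearest site to $x$, so that $2p$ is a subgradient of $F$ at $x$. By Lemma~\ref{lem:mollifier} and~\eqref{eq:fw},
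\[
  \|\nabla u_w(x)-2(x-p)\|~=~\|\nabla f_w(x)-2p\|~\le~\eps r_w\tr\nabla^2f_w(x)+O(1/\Lambda).
\]
The trace is nonnegative and equals $2d-\tr\nabla^2u_w(x)$, and $r_w\le1$. Averaging with the weights $\chi_w(x)$ and using~\eqref{eq:U}, we obtain
\[
  \|\nabla U(x)-2(x-p)\|~\le~-\eps\,\tr\nabla^2U(x)+O(1/\Lambda).
\]
If $\|\nabla\sd(x)\|\le1/2$, the left side is at least $1-O(\eps)$. For small $\eps$ this forces $\tr\nabla^2U(x)\le-1/(2\eps)$, and (iii) follows from~\eqref{eq:sqrt}.

For (iv), let $v$ be a unit vector, let $h=\gamma r_wv$, and let $p'$ be a nearest site to $x+h$. Then $\|x-p'\|\le1+2\|h\|\le1+\gamma$, so $p'$ is a $\gamma$-ANN of $x$. By convexity and~\eqref{eq:uw},
\[
  \ip{\nabla f_w(x)}{h}~\le~F(x+h)-F(x)+O(\eps)~\le~2\ip{p'}{h}+O(\eps).
\]
Since $v$ is arbitrary, $\nabla f_w(x)/2$ is within distance $O(\eps/\gamma)$ of the convex hull of the $\gamma$-ANNs of $x$. Now $\nabla u_w(x)=2x-\nabla f_w(x)$, and \eqref{eq:U} and~\eqref{eq:sqrt} give (iv). This completes the proof of Theorem~\ref{thm:main}.

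\section{A Lower Bound for Patch Covers}\label{sec:lower}

To prove Theorem~\ref{thm:lower}, we place the sites on $k$ mutually orthogonal grids. The number of sites is then a sum of grid sizes, while the number of essentially different queries is a product. Random deletions prevent any simple patch from serving many of these queries.

\subsection{The Construction.}

Let $s=\lceil2\sqrt D\rceil$ and $k=\lfloor s/2\rfloor\ge2$. Then $k(s-k)=\lfloor s^2/4\rfloor\ge D$. So we can write $D-k=m_1+\dots+m_k$ with integers $0\le m_j\le m$, where $m=s-k-1<\sqrt D$. Note that
\begin{equation}\label{eq:exponent}
  D-k-m~=~D+1-\lceil2\sqrt D\rceil~=~\lfloor2\alpha\rfloor.
\end{equation}
Identify $\RE^d$ with $\RE^{m_1}\times\dots\times\RE^{m_k}\times\Sigma$. Here $\Sigma$ is the hyperplane of $\RE^k$ through the standard basis vectors $e_1,\dots,e_k$.

Let $h=C\sqrt\eps$, and let $G_j$ be the grid of spacing $h$ in $[0,1]^{m_j}$. For $g\in G_j$, the \emph{candidate} $p(j,g)$ has $g$ in the $j$th block, zero in the other blocks, and $e_j$ in $\Sigma$. There are $t=O(h^{-m})$ candidates, and $t\le n$ for small $\eps$. All candidates with $j=1$ are sites. Each of the others is a site independently with probability $1/2$.

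For each $(x_1,\dots,x_k)\in G_1\times\dots\times G_k$, define a \emph{test query} $q=(x_1,\dots,x_k,y)$. We choose $y\in\Sigma$ so that $\|x_j\|^2+2y_j+\theta_j$ does not depend on $j$, where $\theta_1=h^2/2$ and $\theta_j=0$ for $j\ge2$. Then $\|y\|=O(1)$, and
\[
  \|q-p(j,g)\|^2~=~R_q+\theta_j+\|x_j-g\|^2,
\]
where $0\le R_q=O(1)$ depends on neither $j$ nor $g$. Thus the candidates $p(j,x_j)$ with $j\ge2$ are at squared distance $R_q$. We call them the \emph{rivals} of $q$. The candidate $p(1,x_1)$ is at squared distance $R_q+h^2/2$, and all others are at squared distance at least $R_q+h^2$.

For large $C$, these gaps force every $\eps$-ANN of $q$ to be an exact nearest neighbor. Call $q$ \emph{hard} if none of its rivals is a site. The only $\eps$-ANN of a hard query is $p(1,x_1)$. Every $\eps$-ANN of any other test query is one of its rivals. With probability at least $2^{1-k}$, at least half of each of $G_2,\dots,G_k$ is deleted, and then there are $\Omega(h^{-(D-k)})$ hard queries.

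\subsection{Counting Patches.}

Let $T$ be the set of test queries in some member of $\mathcal F$, and let $Y$ be a set of at most $v$ candidates. By the Sauer--Shelah lemma, there are $\eps^{-O(v)}$ such pairs $(T,Y)$. Let $T_Y$ consist of the queries of $T$ with no rival in $Y$. If these queries have more than $b$ distinct rivals in total, then the probability that all of them are hard is at most $2^{-b}$.

Take $b=O(v\log\frac1\eps)$ large enough. By the union bound, there is a choice of sites with $\Omega(h^{-(D-k)})$ hard queries for which the following holds for every pair $(T,Y)$: if all the queries of $T_Y$ are hard, then they have at most $b$ distinct rivals.

Now consider a patch with test queries $T$ and representatives $Y$. Its hard queries lie in $T_Y$, since $Y$ consists of sites. Conversely, a query of $T_Y$ has an $\eps$-ANN in $Y$ that is not a rival, so it is hard and $p(1,x_1)\in Y$. Thus there are at most $v$ choices for $x_1$ and at most $b$ choices for each other $x_j$. The patch contains at most $vb^{k-1}$ hard queries.

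Finally, take $\lfloor n/t\rfloor$ widely separated translates of the construction, choosing the deletions separately in each. Add distant sites to reach a total of $n$. A patch can contain a test query of a translate only if it has a representative in that translate. So it serves at most $v$ translates and contains at most $v^2b^{k-1}$ hard queries. The total number of hard queries is $\Omega(n\,h^{-(D-k-m)})$. In view of~\eqref{eq:exponent}, Theorem~\ref{thm:lower} follows.

\section{Conclusions}

We have shown that the space needed for distance queries in logarithmic time has exponent at most $d/2+1-\sqrt{d+1}$ in $1/\eps$, with or without smoothness. The smooth approximation can moreover be made $(1+\eps)$-Lipschitz and free of spurious local minima.

Three questions remain. First, when $d+1$ is not a perfect square, our upper and lower exponents differ, by less than $1/2$. In the plane, for instance, the Voronoi diagram itself gives a patch cover of linear size. Second, the lower bound concerns patch covers only. It does not apply to a structure that searches several subsets of $P$ separately and combines the answers, and such a structure may do better. Third, our polylogarithmic factors are large, and we have given no efficient construction.

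\appendix

\section{Deferred Proofs}

\subsection{Properties of the Barrier-Based Norms.}\label{app:norms}

\begin{proof}[Proof of Lemma~\ref{lem:norms}]
Let $e$ be the vertical unit vector, and write $z=z_\tau(x)$. The minimizer is characterized by $\partial_y\phi(z)=-1/\tau$, so it is a $C^2$ function of $x$. Let $\hat h$ be the derivative of $z_\tau$ in the direction $h$. Differentiating the characterization gives $\nabla^2\phi(z)[\hat h,e]=0$. Since $\nabla g_\tau(x)=\nabla_x\phi(z)$, it follows that
\[
  \nabla^2g_\tau(x)[h,h]~=~\nabla^2\phi(z)[\hat h,\hat h]~=~\min_v|(h,v)|_z^2.
\]
The derivative of $\hat h$ is vertical, so differentiating again gives $\nabla^3g_\tau(x)[h,h,h]=\nabla^3\phi(z)[\hat h,\hat h,\hat h]$. Also, $g_\tau$ tends to infinity at the boundary of $9Q$ because $\phi$ does. Hence $g_\tau$ is self-concordant.

By Lemma~\ref{lem:barrier}(b), the gradient of $\phi$ at a point at distance $r$ from $\partial K$ has norm $O(1/r)$. Take $\tau_0\le1/(2\nu)$.

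(a) The last inequality of Lemma~\ref{lem:barrier}(b), with $z'=(x,f(x))$, gives $y_\tau(x)-f(x)\le\nu\tau\le1/2$. For the lower bound, \eqref{eq:slack} gives $\partial_y^2\phi(x,y)\ge(y-f(x))^{-2}$. Integrate this from $y_\tau(x)$ to $f(x)+1/2$, where $\partial_y\phi=O(1)$. The result is $1/(y_\tau(x)-f(x))\le1/\tau+O(1)$. Since $f$ is $O(1)$-Lipschitz and $x\in7Q$, the distance from $z$ to $\partial K$ is also $\Theta(\tau)$.

(b) Along the segment from $(0,f(0)+\frac12)$ to $z$, the distance to $\partial K$ is concave and runs from $\Theta(1)$ to $\Theta(\tau)$. Integrating the gradient bound gives $|\phi(z)|=O(\log\frac1\tau)$. With (a), this proves the first claim. For the second, note that $K$ has diameter $O(1)$ and contains a ball of radius $\Omega(\tau)$ about $z$. Hence $c\|u\|\le|u|_z\le C\|u\|/\tau$ for all $u\in\RE^D$.

(c) Let $z'=z_{\tau'}(x')$. By (a), $\|z-z'\|=O(\tau+\|x-x'\|)$, and every slack is $\Omega(\tau)$ at $z'$. So every slack satisfies $s(z)\le C(1+\|x-x'\|/\tau)\,s(z')$. The same factor therefore bounds the ratio of $\|\cdot\|_{K,z'}$ to $\|\cdot\|_{K,z}$. Apply Lemma~\ref{lem:barrier}(b) and minimize over the vertical component.
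\end{proof}

\subsection{The Mollifier Inequality.}\label{app:mollifier}

\begin{proof}[Proof of Lemma~\ref{lem:mollifier}]
Let $e(v)=G(x+v)-G(x)-\ip gv$. This function is convex and nonnegative, and $e(0)=0$. Hence $\ip{\nabla e(v)}{v}\ge e(v)$ almost everywhere. Also, $\nabla\varrho(v)=-\|\nabla\varrho(v)\|\,v/\|v\|$. Differentiating under the integral and integrating by parts gives
\[
  \tr\nabla^2(G*\varrho)(x)
  ~=~-\int\ip{\nabla e}{\nabla\varrho}
  ~\ge~\frac1r\int e\,\|\nabla\varrho\|
  ~\ge~\frac1r\Big\|\int e\,\nabla\varrho\Big\|
  ~=~\frac1r\,\|\nabla(G*\varrho)(x)-g\|.\qedhere
\]
\end{proof}

\subsection{When $d+1$ Is Not a Perfect Square.}\label{app:nonsquare}

Inequality~\eqref{eq:final} holds for every $a\in[1/d,d]$, and we used $a_0=\sqrt D-1$. Suppose that $D$ is not a square, so that $a_0\ne1$ and no integer $k$ equals $\sqrt D$.

By~\eqref{eq:flat}, $b'_k(a_0)<0$ for $k<D$, while $b'_D$ vanishes identically. If $k>\sqrt D$, then $a_0k>D-k$, so the bound $b_k(a_0)\le Da_0^2$ is strict. If $k<\sqrt D$, the derivative of $b_k$ at $a_0$ is $2(k\sqrt D-D)<0$.

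Hence, for $a$ slightly larger than $a_0$, we have $b'_k(a)\le0$ and $b_k(a)<Da_0^2$ for every $k\in[D]$. Inequality~\eqref{eq:goal}, and with it Theorems~\ref{thm:packing} and~\ref{thm:main}, then holds with a constant strictly smaller than $\alpha$. In particular, the space in Theorem~\ref{thm:main} is $O(n/\eps^\alpha)$ in these dimensions, with no logarithmic factor.

\end{document}
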